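\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{question}[equation]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\zr}[1]{{\llbracket #1\rrbracket}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\inv}{\F[\vec{M}]^{\GL_n(\F)}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1:}}

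\title{Explicit Noether Normalization for Simultaneous Conjugation\\ via Shifted Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forbes and Shpilka constructed quasipolynomially many explicit separating invariants for $r$-tuples of $n\times n$ matrices under simultaneous conjugation, over any field of characteristic zero. Recent work on non-commutative identity testing has lowered the number to a polynomial, using either Wronskian estimates or a rigidity theorem for differential systems.

We give a short and direct proof, with at most $8rn^6$ invariants. Each one is the trace of a product of shifts of the single matrix $\Id+t\sum_i M_i/(x+i)$, evaluated at small integers $x$ and $t$. The proof takes a span over $\F(x,t)$, sets $t=0$, and reads off one residue. Explicit Noether Normalization, and a deterministic parallel algorithm for intersecting orbit closures, both follow.
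\end{abstract}

\section{Introduction}

Noether's Normalization Lemma says that a finitely generated algebra is integral over a subalgebra with few generators. Its standard proof picks these generators at random. Mulmuley~\cite{Mul12} asked for an efficient deterministic choice, and related this problem to polynomial identity testing (PIT). For the invariants of matrices under simultaneous conjugation, Forbes and Shpilka~\cite{FS13} solved the problem up to quasipolynomial factors, by reducing it to a case of PIT for which they had built hitting sets.

This paper proves their main theorem, with a polynomial bound, without going through PIT. The only outside result used in that proof is the classical description of the ring of invariants, which we recall first.

\subsection{Separating Invariants for Simultaneous Conjugation}

Throughout, $\F$ is a field of characteristic zero. Let $\vec{M}=(M_0,\ldots,M_{r-1})$ be $n\times n$ matrices of distinct variables. We write $\inv$ for the ring of polynomials in these variables that are unchanged by $\vec{M}\mapsto Q\vec{M}Q^{-1}$, for every $Q\in\GL_n(\F)$.

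\begin{theorem}[\cite{Sib68,Raz74,Pro76}]\label{thm:generators}
The $\F$-algebra $\inv$ is generated by the polynomials $\tr(M_{i_1}\cdots M_{i_\ell})$, where $\ell\ge1$ and $0\le i_1,\ldots,i_\ell<r$.
\end{theorem}

Products of length $\ell\le n^2$ are known to suffice, though we will not need this. Even then the list is exponentially long, so one asks for a shorter list that distinguishes the same points.

\begin{definition}
A set $\cT\subseteq\inv$ is \textbf{separating} if any two tuples $\vec{A},\vec{B}\in(\F^{n\times n})^r$ that agree on all of $\cT$ agree on all of $\inv$.
\end{definition}

The members of the list should also be easy to compute, in the following sense.

\begin{definition}
An \textbf{algebraic branching program (ABP)} of depth $d$ and width $w$ is a directed graph with $d+1$ layers of at most $w$ vertices each, whose first and last layers are a single source and a single sink. Edges lead from one layer to the next and are labeled by affine forms. The ABP computes the sum, over all source-sink paths, of the product of the labels on the path. A set of polynomials has \textbf{$s$-explicit ABPs} if an ABP for any member can be produced from the index of that member in time $s$, with unit cost arithmetic in $\F$.
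\end{definition}

\begin{question}\label{q:main}
Does $\inv$ have a small separating set with $\poly(n,r)$-explicit ABPs?
\end{question}

\subsection{Previous results}

The first unconditional answer to Question~\ref{q:main} is the main theorem of~\cite{FS13}.

\begin{theorem*}[Forbes and Shpilka~\cite{FS13}]
The ring $\inv$ has a separating set of size $\poly(n,r)^{O(\log n)}$ with $\poly(n,r)$-explicit ABPs.
\end{theorem*}

We know of three ways to prove this statement.

\paragraph{Hitting sets for read-once programs:} The proof in~\cite{FS13} encodes the traces of bounded length as the coefficients of read-once oblivious ABPs, and then applies the hitting set of~\cite{FS12}. In characteristic zero one can use the simpler hitting set of Gurjar, Korwar and Saxena~\cite{GKS17} instead. Both hitting sets come from a rank lemma applied in a recursion of logarithmic depth, and both give a quasipolynomial bound here.

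\paragraph{Iterated integrals:} OpenAI~\cite{OAI26a}, and Bhardwaj, Lakhani, Mukhopadhyay, Saptharishi, Shastri and Sinhababu~\cite{BLM26}, constructed matrices of polynomial dimension that hit all small non-commutative ABPs. These can serve as the hitting set in the same reduction. The argument has two parts. First, words are encoded by iterated integrals, which are shown to be linearly independent, as in~\cite{DDMS11}. Second, a Wronskian estimate bounds the order of vanishing of the resulting power series, so that they can be truncated. A companion paper~\cite{OAI26b} carries out both parts with a multiplicative shift in place of the derivative.

\paragraph{Rigidity:} Lu~\cite{Lu26} gave another polynomial-size construction, and deduced polynomially many explicit separating invariants over $\mathbb{C}$. This is the work closest to ours. Lu encodes the tuple into a pair of larger block matrices, applies an associated differential operator repeatedly to a vector, and takes the span over $\F(z)$. A rigidity lemma, proved in an exterior power, shows that this span is defined over $\F$. The block encoding is designed to meet the hypotheses of that lemma.

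\medskip
We also note that Derksen and Makam~\cite{DM20} can find, in polynomial time and in any characteristic, an invariant separating two \emph{given} tuples when one exists. Question~\ref{q:main} asks for one set that works for all pairs.

\subsection{Our Results}

We prove the following form of the Forbes-Shpilka theorem. In view of~\cite{Lu26} the polynomial bound is not new. Our contribution is the construction and its proof.

\begin{theorem}\label{thm:main}
Let $\F$ be a field of characteristic zero. The invariants
\[
\tr\left(\prod_{k=0}^{j-1}\Big(\Id+b\sum_{i=0}^{r-1}\frac{M_i}{a+kr+i}\Big)\right),
\qquad 1\le j<2n^2,\quad 1\le a\le 2rn^2,\quad 1\le b\le 2n^2,
\]
with $j,a,b$ integers and the factors ordered by increasing $k$, form a separating set $\cT$ for $\inv$. It has size at most $8rn^6$ and has $\poly(n,r)$-explicit ABPs.
\end{theorem}

The coefficients in these ABPs are ratios of integers with $O(\log(2nr))$ bits, so the construction is efficient in the bit model as well. As in~\cite{FS13}, the theorem yields explicit Noether Normalization (Corollary~\ref{cor:integral}) and a parallel algorithm for intersecting orbit closures (Corollary~\ref{cor:orbits}). We do not obtain hitting sets for read-once oblivious ABPs.

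\paragraph{The proof:} Replace $a$ and $b$ by variables $x$ and $t$. The products above then arise by iterating one map, ``shift $x$ by $r$, then multiply by $\Id+t\sum_iM_i/(x+i)$''. For a pair of tuples, the span of the iterates over $\F(x,t)$ stops growing within $2n^2$ steps, for dimension reasons. Now let $t$ tend to $0$. To order zero the map is just the shift, which forces the limit of the span to be defined over $\F$. To first order, the pole at $x=-i$ forces the limit to be closed under multiplication by the $i$-th matrix. Hence the limit contains all products of the matrices.

Several ingredients come from earlier work. Stabilization of a span over a function field is the classical cyclic vector argument, and Lu~\cite{Lu26} uses it for the same purpose. Giving each matrix its own pole is the idea behind~\cite{DDMS11,OAI26a,BLM26}, and a shift equation with poles in distinct orbits appears in~\cite{OAI26b}. Summing residues along an orbit is a standard tool in rational summation (see~\cite{CS12}). The step that we have not seen in this context is the passage to $t=0$. It lets us work with the limit of the span, which is easy to understand, instead of the span itself. This one step replaces the independence theorem and the Wronskian estimate of the second approach, and the encoding and the rigidity lemma of the third. Unlike in the first approach, there is no recursion and no bound on the length of the generators.

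\subsection{Notation}

We write $\zr{r}=\{0,\ldots,r-1\}$ and $[r]=\{1,\ldots,r\}$. Let $\K=\F(x,t)$, and let $\sigma$ be the automorphism of $\K$ that sends $x$ to $x+r$ and fixes $\F(t)$. Maps on scalars are applied to vectors coordinate-wise. A vector $u\in\K^m$ is \emph{regular} if its entries, as rational functions of $t$ over $\F(x)$, have no pole at $t=0$. Such a vector has an expansion $u=u_0+tu_1+O(t^2)$ with $u_0,u_1\in\F(x)^m$.

\subsection{Organization}

Section~\ref{sec:shift} records two elementary facts about $\sigma$. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and then derives its corollaries.

\section{Properties of the Shift}\label{sec:shift}

For $c\in\F(x)$ and $\alpha\in\F$, let $\Res_\alpha(c)$ be the coefficient of $(x-\alpha)^{-1}$ in the Laurent expansion of $c$ at $\alpha$. For $i\in\zr{r}$, define the $\F$-linear map $\rho_i:\F(x)\to\F$ by
\[
\rho_i(c):=\sum_{\alpha\in -i+r\Z}\Res_\alpha(c).
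\]
The sum has finitely many non-zero terms, as $c$ has finitely many poles.

\begin{lemma}\label{lem:shift}
Let $i,i'\in\zr{r}$.
\begin{enumerate}
\item For all $c\in\F(x)$ we have $\rho_i(\sigma c)=\rho_i(c)$. Further, $\rho_i(1/(x+i'))$ is $1$ if $i=i'$ and is $0$ otherwise.
\item If $L\subseteq\F(x)^m$ is an $\F(x)$-subspace with $\sigma L\subseteq L$, then $\rho_i(L)\subseteq L\cap\F^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{(1)} We have $\Res_\alpha(\sigma c)=\Res_{\alpha+r}(c)$, and the $r$ sets $-i+r\Z$ are disjoint.

\step{(2)} Let $e_1,\ldots,e_d$ be the reduced echelon basis of $L$. The vectors $e_k$ and $\sigma e_k$ both lie in $L$ and agree on the pivot coordinates, so they are equal. A periodic rational function is constant in characteristic zero, so $e_k\in\F^m$. Hence $\rho_i(\sum_kc_ke_k)=\sum_k\rho_i(c_k)e_k\in L\cap\F^m$ for all $c_1,\ldots,c_d\in\F(x)$.
\end{proof}

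\section{Reducing Noether Normalization to Shifted Matrix Products}\label{sec:main}

We first define the products with $x$ and $t$ left as variables.

\begin{construction}\label{con:products}
For a tuple $\vec{C}=(C_0,\ldots,C_{r-1})$ of square matrices of equal size, let
\[
G(x):=\Id+t\sum_{i\in\zr{r}}\frac{C_i}{x+i},
\qquad
P_j(\vec{C},x,t):=G(x)\,G(x+r)\cdots G(x+(j-1)r),
\]
with $P_0:=\Id$. Define $f_j(\vec{M},x,t):=\tr(P_j(\vec{M},x,t))$.
\end{construction}

Thus $\cT$ consists of the $f_j(\vec{M},a,b)$. The next lemma is the heart of the proof. It says that in dimension $m$, the first $m$ of these products detect whatever an arbitrary product of the $C_i$ detects.

\begin{lemma}\label{lem:key}
Let $\vec{C}\in(\F^{m\times m})^r$, $v\in\F^m$ and $\lambda\in\F^{1\times m}$. If $\lambda P_j(\vec{C},x,t)v=0$ in $\K$ for all $j\in\zr{m}$, then $\lambda C_{i_1}\cdots C_{i_\ell}v=0$ for all $\ell\ge0$ and all $i_1,\ldots,i_\ell\in\zr{r}$.
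\end{lemma}
\begin{proof}
It is enough to find a subspace $W\subseteq\F^m$ that contains $v$, is killed by $\lambda$, and is closed under every $C_i$.

\step{Taking the span} Define $\Phi:\K^m\to\K^m$ by $\Phi u:=G(x)\,\sigma u$, and let $v_j:=\Phi^jv=P_j(\vec{C},x,t)v$. The vectors $v_0,\ldots,v_m$ are dependent over $\K$, so for some $d\le m$ the vector $v_d$ lies in the $\K$-span $S$ of $v_0,\ldots,v_{d-1}$. Since $\Phi(\sum_jc_jv_j)=\sum_j\sigma(c_j)v_{j+1}$, we get $\Phi S\subseteq S$. Also $v\in S$, and $\lambda S=0$ by hypothesis.

\step{Setting $t=0$} Let
\[
L:=\{u|_{t=0}: u\in S\text{ regular}\}\subseteq\F(x)^m,
\qquad W:=L\cap\F^m.
\]
Then $L$ is an $\F(x)$-subspace, $v\in W$, and $\lambda W=0$. For regular $u$, the vector $\Phi u$ is regular and $(\Phi u)|_{t=0}=\sigma(u|_{t=0})$. Therefore $\sigma L\subseteq L$.

\step{Reading off a residue} Let $w\in W$, and choose $u=w+tu_1+O(t^2)$ in $S$. As $\sigma w=w$, the vector $(\Phi u-u)/t\in S$ is regular, and its value at $t=0$ is
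\[
\sigma u_1-u_1+\sum_{i'\in\zr{r}}\frac{C_{i'}w}{x+i'}\ \in\ L.
\]
Apply $\rho_i$ to this vector. The result equals $C_iw$ by Lemma~\ref{lem:shift}(1), and it lies in $W$ by Lemma~\ref{lem:shift}(2).
\end{proof}

The main theorem follows by applying the lemma to two tuples at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m:=2n^2$. The set $\cT$ is indexed by $(j,a,b)\in[m-1]\times[rm]\times[m]$, so $|\cT|\le rm^3=8rn^6$. Conjugating $\vec{M}$ conjugates $P_j(\vec{M},a,b)$, so $\cT\subseteq\inv$.

\step{$\cT$ is separating} Suppose that $\vec{A}$ and $\vec{B}$ agree on $\cT$, and for $j\in\zr{m}$ let
\[
g_j(x,t):=f_j(\vec{A},x,t)-f_j(\vec{B},x,t).
\]
Clearly $g_0=0$. For $j\ge1$, the product $g_j\cdot\prod_{k\in\zr{rj}}(x+k)$ is a polynomial of degree at most $rj<rm$ in $x$ and at most $j<m$ in $t$. It vanishes on the grid $[rm]\times[m]$, so $g_j=0$.

Now identify $\F^m$ with the space of pairs $(X,Y)$ of $n\times n$ matrices, and take
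\[
C_i(X,Y):=(A_iX,B_iY),\qquad v:=(\Id,\Id),\qquad \lambda(X,Y):=\tr(X)-\tr(Y).
\]
Then $\lambda P_j(\vec{C},x,t)v=g_j=0$ for all $j\in\zr{m}$. Lemma~\ref{lem:key} gives $\tr(A_{i_1}\cdots A_{i_\ell})=\tr(B_{i_1}\cdots B_{i_\ell})$ for all $\ell$ and all $i_1,\ldots,i_\ell$. By Theorem~\ref{thm:generators}, $\vec{A}$ and $\vec{B}$ agree on every invariant.

\step{$\cT$ has explicit ABPs} The product $P_j(\vec{M},a,b)$ has $j$ factors, whose entries are affine forms in $\vec{M}$ that can be written down directly from $(j,a,b)$. Using these factors as the adjacency matrices between consecutive layers gives an ABP of width $n$ and depth $j$ for each diagonal entry of the product. Merging the sources of these $n$ programs, and likewise their sinks, gives an ABP of width at most $n^2$ for the trace. (For $j=1$ this is one edge, labeled by the sum of the $n$ labels.) All of this takes $\poly(n,r)$ time.
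\end{proof}

We turn to the consequences, which are deduced as in~\cite{Mul12,FS13} from two standard facts of invariant theory.

\begin{theorem}\label{thm:git}
Let $\F$ be algebraically closed of characteristic zero.
\begin{enumerate}
\item \textup{(\cite[Theorem 2.3.12]{DK02})} The ring $\inv$ is integral over the $\F$-algebra generated by any finite separating set of homogeneous invariants.
\item \textup{(\cite{MFK94})} The Zariski closures of the orbits of $\vec{A}$ and $\vec{B}$ intersect iff $\vec{A}$ and $\vec{B}$ agree on all of $\inv$.
\end{enumerate}
\end{theorem}

The first fact needs homogeneous invariants, which we obtain by interpolation.

\begin{corollary}\label{cor:integral}
There is a separating set of at most $8rn^6$ homogeneous invariants, with $\poly(n,r)$-explicit ABPs, that generates the same $\F$-algebra as $\cT$. If $\F$ is algebraically closed, then $\inv$ is integral over this algebra.
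\end{corollary}
\begin{proof}
Again let $m=2n^2$. Since $f_j(\vec{M},a,t)=f_j(t\vec{M},a,1)$, we can write
\[
f_j(\vec{M},a,t)=\sum_{\ell=0}^{j}t^\ell f_{j,a,\ell}(\vec{M}),
\]
where $f_{j,a,\ell}$ is homogeneous of degree $\ell$ and $f_{j,a,0}=n$. As $j<m$, interpolation expresses each $f_{j,a,\ell}$ as an efficiently computable rational combination of the $f_j(\vec{M},a,b)$ with $b\in[m]$. So the $f_{j,a,\ell}$ with $\ell\ge1$ are invariants that generate the same algebra as $\cT$, and hence are separating. An ABP for such a combination is obtained by scaling the first edges of $m$ programs of depth $j$, and then merging their sources and their sinks. The last claim is Theorem~\ref{thm:git}(1).
\end{proof}

Because $\cT$ has polynomial size, the orbit closure problem needs no separate identity test.

\begin{corollary}\label{cor:orbits}
Given $\vec{A},\vec{B}\in(\F^{n\times n})^r$, one can decide whether their orbit closures over $\overline{\F}$ intersect in deterministic $\polylog(n,r)$ time on $\poly(n,r)$ processors, with unit cost arithmetic.
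\end{corollary}
\begin{proof}
The definition of $\cT$ does not depend on the field. By Theorems~\ref{thm:main} and~\ref{thm:git}(2) over $\overline{\F}$, the closures intersect iff $\vec{A}$ and $\vec{B}$ agree on $\cT$. We evaluate all members of $\cT$ on both tuples in parallel, multiplying the fewer than $2n^2$ factors of each product along a balanced binary tree, and compare the values.
\end{proof}

We close with a variant that has no denominators. The proof of Lemma~\ref{lem:key} uses $G(x)$ only modulo $t^2$, so it applies unchanged to $\prod_{i\in\zr{r}}(\Id+tC_i/(x+i))$. After clearing denominators, the $j$-th product has degree at most $rj$ in each of $x$ and $t$. The same grid argument then shows that the invariants
\[
\tr\left(\prod_{k=0}^{rj-1}\big((a+k)\Id+bM_{k\bmod r}\big)\right),
\qquad j\in[2n^2-1],\quad a,b\in[2rn^2],
\]
are also separating.

\end{document}
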